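\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{step}{Step}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of Nam's bound on the\\ maximum ionization of atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that an atom with nuclear charge $Z$ and $N\ge 2$
non-relativistic electrons can have a ground state only if
$N<\frac98 Z+3Z^{1/3}$. This contains Nam's bound $N<1.22\,Z+3Z^{1/3}$
[{\it Commun. Math. Phys.} {\bf 312}, 427--445 (2012)], including its sharper
form with a variational constant in place of $1.22$. The proof rests on one
explicit positive definite kernel and on the spectrum of hydrogen. It needs
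neither a mean-field limit nor the Lieb--Thirring inequality.
\end{abstract}

\section{Introduction}

An atom made of $N$ non-relativistic electrons and a point nucleus of charge
$Z>0$, held at the origin, has the Hamiltonian
\[
H_{N,Z}=\sum_{j=1}^N\Big(-\frac12\Delta_j-\frac{Z}{|x_j|}\Big)
+\sum_{1\le i<j\le N}\frac1{|x_i-x_j|}
\]
on $\bigwedge^N(L^2(\R^3)\otimes\C^2)$. Put
$E(N,Z)=\inf\operatorname{spec}H_{N,Z}$. The essential spectrum starts at
$E(N-1,Z)$ by the HVZ theorem (\cite{Te09}, Theorem 11.2), so that
\begin{equation}\label{eq:HVZ}
E(N,Z)\le E(N-1,Z).
\end{equation}
The ionization problem asks how large $N$ can be if $E(N,Z)$ is an eigenvalue,
or under the stronger assumption of {\it strict binding}, $E(N,Z)<E(N-1,Z)$.

Strict binding holds for $N<Z+1$ by Zhislin (1960) \cite{Zh60}, and fails for
large $N$ by Ruskai (1982) \cite{Ru82} and Sigal (1982) \cite{Si82}. As
$Z\to\infty$ it forces $N\le Z+o(Z)$ \cite{LSST88}, with quantitative errors in
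\cite{FS90,SSS90}. A recent preprint of OpenAI (2026) \cite{OA26} announces the
conjectured bound $N\le Z+C$ under strict binding, for $Z\ge1$ and with an
unspecified constant $C$.

Explicit bounds, which are informative for the values of $Z$ found in nature,
come from testing the Schr\"odinger equation against a weight. With the weight
$|x|$, Lieb (1984) \cite{Li84} proved that for every $Z>0$,
\begin{equation}\label{eq:Lieb}
N<2Z+1\quad\text{whenever $E(N,Z)$ is an eigenvalue of $H_{N,Z}$.}
\end{equation}
With the weight $|x|^2$, Nam (2012) \cite{Na12} obtained
$N<1.22\,Z+3Z^{1/3}$ for $N\ge2$ under the same hypothesis. His theorem also
allows the coefficient $\beta^{-1}$ instead of $1.22$, where
\begin{equation}\label{eq:beta}
\beta:=\inf_\rho\
\Big(\int|x|\dd\rho(x)\Big)^{-1}
\iint\frac{|x|^2+|y|^2}{2|x-y|}\dd\rho(x)\dd\rho(y)
\end{equation}
and $\rho$ runs over the probability measures on $\R^3$ with
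$0<\int|x|\dd\rho<\infty$. Hundertmark, Pattakos and Schulz (2025)
\cite{HPS25} extended Nam's scheme to the weights $|x|^s$, $s\le3$. They showed
that the mean-field problems of type \eqref{eq:beta} reduce to radial measures,
and derived $N<1.1185\,Z+4Z^{1/3}$ for $Z\ge4$ under strict binding.

Our aim is an elementary proof of Nam's theorem. It gives a little more.

\begin{theorem}[Explicit bound on the number of electrons]\label{thm:main}
Let $Z>0$ be real and $N\ge2$. If $E(N,Z)$ is an eigenvalue of $H_{N,Z}$, then
\begin{equation}\label{eq:main}
N<\frac98\,Z+3Z^{1/3}.
\end{equation}
Moreover $9/8\le\beta^{-1}$, so \eqref{eq:main} also holds with $1.22$ or
$\beta^{-1}$ in place of $9/8$.
\end{theorem}

\begin{remark}
The proof in \cite{Na12} has three main parts. The kinetic error is controlled
by Hardy's inequality, the virial theorem, the Lieb--Thirring inequality and a
sharp moment inequality. Point charges are compared with the mean-field problem
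\eqref{eq:beta} by smearing. Finally, $\beta$ is bounded from below with the
help of a theorem of \cite{LSST88}. The proof in \cite{HPS25} also has a
kinetic estimate, a mean-field comparison and an analysis of the mean-field
problem. Here the first part is replaced by Jensen's inequality and the sum of
the hydrogen levels, and the other two by a pointwise inequality for a pair of
points. The only ionization bound that we quote is \eqref{eq:Lieb}, which
\cite{Na12} uses too, and we need it only for $N\le10$.
\end{remark}

\begin{remark}
The eigenvalue may lie at the bottom of the essential spectrum. All our weights
are bounded, so no decay of the eigenfunction is required. We do not treat the
magnetic and pseudo-relativistic variants of \cite{Na12}.
\end{remark}

The proof consists of an upper and a lower bound on the classical quantity
\begin{equation}\label{eq:gamma}
\gamma_N:=\inf\ \Big(\sum_{j=1}^N|x_j|^2\Big)^{-1}
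\sum_{1\le i<j\le N}\frac{|x_i|^3+|x_j|^3}{|x_i-x_j|},
\end{equation}
where the infimum is over distinct points
$x_1,\dots,x_N\in\R^3\setminus\{0\}$. This division of the problem is Nam's,
and the cubic weight is taken from \cite{HPS25}. The upper bound contains the
quantum mechanics.

\begin{lemma}\label{le:quantum}
If $N\ge2$ and $E(N,Z)$ is an eigenvalue of $H_{N,Z}$, then
\[
\gamma_N\le Z+1.822\,Z^2(N-1)^{-5/3}.
\]
\end{lemma}

The lower bound is proved directly for $N$ points. In the multipole expansion
of $|x-y|^{-1}$ we replace $\max\{|x|,|y|\}$ by a larger rational function of
$|x|$ and $|y|$. The monopole then produces exactly the sum $\sum_j|x_j|^2$ in
\eqref{eq:gamma}, and the other multipoles add up to a positive definite kernel
which is finite on the diagonal.

\begin{proposition}\label{pro:classical}
For all $N\ge2$ and $\lambda\ge1.1185$,
\[
N\le\lambda\gamma_N+\frac{\lambda^2}{\lambda^2-1}.
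\]
\end{proposition}

Section 2 proves Lemma \ref{le:quantum} and deduces Theorem \ref{thm:main}.
Section 3, which can be read on its own, proves Proposition
\ref{pro:classical}. An inequality in one variable is checked in the Appendix.

\section{Proof of Theorem \ref{thm:main}: the quantum estimates}

Let $N\ge2$ and let $\Psi$ be a normalized eigenfunction of $H_{N,Z}$ with
eigenvalue $E(N,Z)$. We write
\[
X=(x_1,\dots,x_N),\qquad |X|^2=\sum_{j=1}^N|x_j|^2,\qquad
V_j=\sum_{i:\,i\ne j}\frac1{|x_i-x_j|},
\]
and $\langle F\rangle=\int F|\Psi|^2\dd X$ for a function $F(X)$, the spins
being summed.

\subsection{Removing one electron}

We use Lieb's argument \cite{Li84} with a weight that may depend on all the
electrons, as the localization functions of \cite{Ru82,Si82} do. Fix $j$, and
let $J:\R^{3N}\to\R$ be bounded, Lipschitz, and symmetric in the variables
$x_i$, $i\ne j$. Pair the eigenvalue equation with $J^2\Psi\in H^1$ and take
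the real part. This gives the IMS identity
\[
\big\langle J\Psi,(H_{N,Z}-E(N,Z))J\Psi\big\rangle
=\frac12\big\langle|\nabla J|^2\big\rangle,
\]
where the left side is the quadratic form on $H^1(\R^{3N};\C^{2^N})$ and
$\nabla$ is the gradient in $\R^{3N}$. Now
$H_{N,Z}=H_{N-1,Z}-\frac12\Delta_j-Z/|x_j|+V_j$, with $H_{N-1,Z}$ acting on the
electrons $i\ne j$. Since $J\Psi$ is antisymmetric in these electrons,
$H_{N-1,Z}-E(N,Z)$ contributes a non-negative amount by \eqref{eq:HVZ}. Hence
\begin{equation}\label{eq:remove}
\frac12\|\nabla_j(J\Psi)\|^2
+\Big\langle J^2\Big(V_j-\frac Z{|x_j|}\Big)\Big\rangle
\le\frac12\big\langle|\nabla J|^2\big\rangle .
\end{equation}

\subsection{Proof of Lemma \ref{le:quantum}}

We apply \eqref{eq:remove} twice. The first weight is a bounded version of
$|x_j|^{3/2}/|X|$. For $\eps>0$ let
\[
J_j=|x_j|^{3/2}f(|X|),\qquad f(t)=\frac1{\eps+t+\eps t^2}.
\]
Since $-2f(t)/t\le f'(t)\le0$, we have, with $f$ and $f'$ evaluated at $|X|$,
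\[
|\nabla J_j|^2=\frac94|x_j|f^2+|x_j|^3f'\Big(f'+\frac{3f}{|X|}\Big)
\le\frac94|x_j|f^2 .
\]
In particular the bounded function $J_j$ is Lipschitz. Insert it in
\eqref{eq:remove}, drop the first term, and sum over $j$. By \eqref{eq:gamma},
$\sum_j|x_j|^3V_j\ge\gamma_N|X|^2$ almost everywhere. Also
$\sum_j|x_j|\le\sqrt N\,|X|$ and $f\le|X|^{-1}$. Therefore
\[
(\gamma_N-Z)\big\langle|X|^2f^2\big\rangle
\le\frac98\Big\langle f^2\sum_j|x_j|\Big\rangle
\le\frac98\sqrt N\,\big\langle|X|^{-1}\big\rangle .
\]
As $\eps\downarrow0$, $|X|^2f^2$ increases to $1$ for $X\ne0$, and we obtain
\begin{equation}\label{eq:first}
\gamma_N\le Z+\frac98\sqrt N\,\big\langle|X|^{-1}\big\rangle .
\end{equation}

The second weight is $J=1$. It bounds the total repulsion, and so prevents the
electrons from all being close to the nucleus. (Benguria and Tubino \cite{BT22}
use relations between the parts of the energy for a similar purpose in Hartree
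theory.)

\begin{lemma}\label{le:size}
The eigenfunction $\Psi$ satisfies
\[
\big\langle|X|^{-1}\big\rangle
\le\sqrt2\,(3/2)^{1/3}Z^2N^{-2/3}(N-1)^{-3/2}.
\]
\end{lemma}

Lemma \ref{le:quantum} follows from \eqref{eq:first} and Lemma \ref{le:size},
because $N^{-1/6}\le(N-1)^{-1/6}$ and
$\frac98\sqrt2\,(3/2)^{1/3}=1.8212\ldots$

\begin{proof}[Proof of Lemma \ref{le:size}]
Taking $J=1$ in \eqref{eq:remove} and summing over $j$, we find
\begin{equation}\label{eq:repulsion}
\Big\langle\sum_jV_j\Big\rangle
\le-\Big\langle\Psi,\sum_j\Big(-\frac12\Delta_j-\frac Z{|x_j|}\Big)\Psi\Big\rangle
\le Z^2\Big(\frac{3N}2\Big)^{1/3}.
\end{equation}
The second inequality is the standard bound for non-interacting fermions
\cite{Li76}; we recall the reason. The hydrogen levels are $-Z^2/(2n^2)$, with
multiplicity $2n^2$. If $-Z^2e(N)$ is the sum of the lowest $N$ of them, the
middle term is at most $Z^2e(N)$ by the Pauli principle. At the closed shells
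$N_m=\sum_{n\le m}2n^2\ge\frac23m^3$, $m\ge0$, we have
$e(N_m)=m\le(3N_m/2)^{1/3}$. Between closed shells $e(N)$ is affine and
$(3N/2)^{1/3}$ is concave, so the bound holds for every $N$.

Next, the $N(N-1)$ ordered pairs $i\ne j$ satisfy
\[
\sum_{i\ne j}|x_i-x_j|^2=2N|X|^2-2\Big|\sum_jx_j\Big|^2\le2N|X|^2 .
\]
Jensen's inequality for $t\mapsto t^{-1/2}$ thus gives
\[
\sum_jV_j\ge N(N-1)\Big(\frac{2|X|^2}{N-1}\Big)^{-1/2}
=\frac{N(N-1)^{3/2}}{\sqrt2\,|X|}.
\]
Inserting this in \eqref{eq:repulsion} proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Suppose first that $2\le N\le10$, and put $z=(N-1)/2\in[\frac12,\frac92]$. The
concave function $3z^{1/3}-\frac78z-1$ is positive at both ends of this
interval (note that $(9/2)^{1/3}>1.65$). Hence
$N=2z+1<\frac98z+3z^{1/3}$. Since $z<Z$ by \eqref{eq:Lieb}, this proves
\eqref{eq:main}.

For $N\ge11$ we combine Lemma \ref{le:quantum} with Proposition
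\ref{pro:classical}, to be proved in Section 3. For every $\lambda\ge1.1185$,
\begin{equation}\label{eq:combined}
N\le\lambda\Big(Z+\frac{1.822\,Z^2}{(N-1)^{5/3}}\Big)
+\frac{\lambda^2}{\lambda^2-1}.
\end{equation}
Two values of $\lambda$ suffice to reach \eqref{eq:main}, as the following
lemma shows. Its proof is in the Appendix.

\begin{lemma}\label{le:calculus}
If $Z>0$, $N\ge11$ and $N\ge\frac98Z+3Z^{1/3}$, then \eqref{eq:combined} fails
for $\lambda=9/8$ or for $\lambda=6/5$.
\end{lemma}

It remains to compare $9/8$ with $\beta^{-1}$. The kernel in \eqref{eq:beta} is
at least $(|x|+|y|)/4$, so $\beta>0$. Let $\rho$ be the radial probability
measure for which $|x|$ is uniformly distributed on $[0,1]$. Then
$\int|x|\dd\rho=1/2$, and Newton's theorem gives
\[
\beta\le\int_0^1\!\!\int_0^1\frac{r^2+s^2}{\max\{r,s\}}\dd s\dd r
=2\int_0^1\frac43r^2\dd r=\frac89 .
\]
This completes the proof of Theorem \ref{thm:main}. \qed

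\begin{remark}
Take $\lambda=1.1185$ in \eqref{eq:combined}, which is valid for all $N\ge2$.
Either $N-1<\lambda Z$, or $Z^2(N-1)^{-5/3}\le\lambda^{-5/3}Z^{1/3}$. In both
cases
\[
N<1.1185\,Z+1.7\,Z^{1/3}+5 .
\]
So the same proof also recovers the leading coefficient $1.1185$ of
\cite{HPS25}.
\end{remark}

\section{Proof of Proposition \ref{pro:classical}: Analysis of $\gamma_N$}

A real symmetric kernel $K$ on $\R^3\setminus\{0\}$ is called {\it positive
definite} if $\sum_{i,j}c_ic_jK(x_i,x_j)\ge0$ for all finite families of points
$x_i$ and real numbers $c_i$. Bounding a pair potential from below with such a
kernel is a standard method for points on a sphere \cite{Yu93,CK07}, where
damped Legendre expansions were used by Wagner \cite{Wa90}. What we add is a
damping suited to points with different radii.

Fix $\lambda\ge1.1185$. For $x,y\ne0$ let $r=|x|$, $s=|y|$,
$x\cdot y=rs\cos\theta$, and
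\[
a=\frac{r^2+s^2}{r^3+s^3},\qquad
K(x,y)=(r^3+s^3)\sum_{\ell=1}^\infty
\Big(\frac a\lambda\Big)^{2\ell+1}(rs)^\ell P_\ell(\cos\theta),
\]
where $P_\ell$ are the Legendre polynomials. We proceed in three steps.

\begin{step}\label{st:minorant}
The series converges for all $x,y\ne0$, and for $x\ne y$,
\begin{equation}\label{eq:pair}
\frac{r^3+s^3}{|x-y|}\ge\frac{r^2+s^2}\lambda+K(x,y).
\end{equation}
\end{step}

\begin{proof}
Put $R=\lambda/a$. Our assumption on $\lambda$ implies
$27\lambda^2(\lambda-1)>4$. For $t>0$, the inequality of arithmetic and
geometric means then gives
\[
(\lambda-1)+\frac\lambda2t^3+\frac\lambda2t^3
\ge\Big(\frac{27\lambda^2(\lambda-1)}4\Big)^{1/3}t^2>t^2,
\]
that is, $\lambda(1+t^3)>1+t^2$. (This inequality is also the source of the
constant $1.1185$ in \cite{HPS25}.) Taking $t=s/r$ and $t=r/s$, we get
$R>\max\{r,s\}$. As $|P_\ell(\cos\theta)|\le1$, the series converges. Moreover
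\[
|x-y|^2\le|x-y|^2+\frac{(R^2-r^2)(R^2-s^2)}{R^2}
=R^2-2rs\cos\theta+\frac{r^2s^2}{R^2}.
\]
The generating function
$(1-2q\cos\theta+q^2)^{-1/2}=\sum_{\ell\ge0}q^\ell P_\ell(\cos\theta)$, with
$q=rs/R^2<1$, now yields
\[
\frac1{|x-y|}\ge\sum_{\ell=0}^\infty
\frac{(rs)^\ell}{R^{2\ell+1}}P_\ell(\cos\theta).
\]
Multiply by $r^3+s^3$ and separate the term $\ell=0$ to obtain
\eqref{eq:pair}.
\end{proof}

\begin{step}\label{st:positive}
The kernel $K$ is positive definite.
\end{step}

\begin{proof}
Positive definiteness is preserved by sums, by pointwise limits, and by
pointwise products (Schur's product theorem). It holds for $g(x)g(y)$ with $g$
real, and hence for
\[
\frac1{g(x)+g(y)}=\int_0^\infty e^{-tg(x)}e^{-tg(y)}\dd t\qquad(g>0).
\]
Thus $1$, $rs$, $(r+s)^{-1}$ and $(r^3+s^3)^{-1}$ are positive definite. So is
$P_\ell(\cos\theta)$, by the addition theorem
$P_\ell(\cos\theta)=\frac{4\pi}{2\ell+1}\sum_m
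Y_{\ell m}(x/r)\overline{Y_{\ell m}(y/s)}$.

From $r^3+s^3=(r+s)(r^2-rs+s^2)$ and
\[
(r^2+s^2)^3=(r^3+s^3)^2+3r^2s^2(r^2-rs+s^2)+r^3s^3
\]
we obtain
\begin{align*}
a&=\frac1{r+s}+\frac{rs}{r^3+s^3},\\
b:=(r^3+s^3)a^3&=1+\frac{3r^2s^2}{(r+s)(r^3+s^3)}+\frac{r^3s^3}{(r^3+s^3)^2}.
\end{align*}
Therefore $a$ and $b$ are positive definite, and so is every term of
\[
K=\sum_{\ell=1}^\infty\lambda^{-2\ell-1}\,b\,a^{2\ell-2}(rs)^\ell
P_\ell(\cos\theta).\qedhere
\]
\end{proof}

\begin{step}
We have $\lambda\gamma_N\ge N-\lambda^2/(\lambda^2-1)$.
\end{step}

\begin{proof}
On the diagonal $a=1/|x|$ and $P_\ell(1)=1$, so
\[
K(x,x)=2|x|^2\sum_{\ell=1}^\infty\lambda^{-2\ell-1}
=\frac{2|x|^2}{\lambda(\lambda^2-1)}.
\]
Let $x_1,\dots,x_N$ be distinct and non-zero. Step \ref{st:positive}, with all
$c_i=1$, shows that $\sum_{i<j}K(x_i,x_j)\ge-\frac12\sum_jK(x_j,x_j)$. Summing
\eqref{eq:pair} over the pairs, we conclude that
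\[
\sum_{i<j}\frac{|x_i|^3+|x_j|^3}{|x_i-x_j|}
\ge\frac1\lambda\Big(N-1-\frac1{\lambda^2-1}\Big)\sum_j|x_j|^2 .
\]
This is the claim, and Proposition \ref{pro:classical} is proved.
\end{proof}

\section*{Appendix: A technical lemma}

\begin{proof}[Proof of Lemma \ref{le:calculus}]
Define $u>0$ by $N=\frac98u^3+3u$. Then $Z\le u^3$, and $u>5/3$ because
$N\ge11$. Hence
$N-1\ge\frac98u^3+\frac{12}5u=\frac98u^3(1+\frac{32}{15}u^{-2})$. Bernoulli's
inequality gives $(1+\frac{32}{15}u^{-2})^{5/3}\ge1+\frac72u^{-2}$. Since
$1.822<\frac32(9/8)^{5/3}=1.825\ldots$, it follows that
\[
\frac{1.822\,Z^2}{(N-1)^{5/3}}\le k(u):=\frac{3u^3}{2u^2+7}.
\]
So it is enough to show that
\[
D_\lambda(u):=3u-\Big(\lambda-\frac98\Big)u^3-\lambda k(u)
-\frac{\lambda^2}{\lambda^2-1}
\]
is positive for one of the two values of $\lambda$. We have
\[
k'(u)=\frac{6u^4+63u^2}{(2u^2+7)^2}\le\frac94,\qquad
k''(u)=\frac{42u(21-2u^2)}{(2u^2+7)^3}.
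\]
Thus $D_{9/8}$ is increasing, and $D_{6/5}$ is concave on
$[\frac53,\frac52]$. Finally,
\begin{align*}
D_{9/8}(5/2)&=\tfrac{15}2-\tfrac{1125}{416}-\tfrac{81}{17}>0.03,\\
D_{6/5}(5/3)&=5-\tfrac{25}{72}-\tfrac{150}{113}-\tfrac{36}{11}>0.05,\\
D_{6/5}(5/2)&=\tfrac{15}2-\tfrac{75}{64}-\tfrac{75}{26}-\tfrac{36}{11}>0.17 .
\end{align*}
Therefore $D_{6/5}>0$ on $[\frac53,\frac52]$ and $D_{9/8}>0$ on
$[\frac52,\infty)$.
\end{proof}

\end{document}
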